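# Which groups are symmetry and reversing symmetry groups of toral automorphisms?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake and Roberts showed that the centralizer of a matrix in GL(n,ℤ) with simple spectrum has finite index in a product of unit groups. We give a necessary and sufficient condition for a subgroup to occur, up to an index prime to any prescribed integer. We then classify, in every dimension, the reversing symmetry groups of irreducible matrices whose only symmetries of finite order are ±1. There are 3, 18, 51, 109 such groups in dimensions 2, 4, 6, 8. Finally, we answer a question of Baake and Roberts: reversibility implies the existence of a reversor of finite order if and only if n ≤ 3.

## 1. Introduction

For M ∈ GL(n,ℤ) put

$$S(M)=\{G\in GL(n,\mathbb Z):GMG^{-1}=M\},\qquad R(M)=\{G\in GL(n,\mathbb Z):GMG^{-1}=M^{\pm1}\}.$$

A *reversor* is a G ∈ GL(n,ℤ) with GMG⁻¹ = M⁻¹, and M is *reversible* if it has one. We call M *simple* if its eigenvalues are distinct, and *irreducible* if its characteristic polynomial is irreducible over ℚ.

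### Previous results

The main theorem of Baake and Roberts [2, Theorem 1] says that, for simple M, the group S(M) is the product of a finite abelian group and a free abelian group of explicit rank. Their proof identifies S(M) with some subgroup of finite index in the unit group of the maximal order of ℚ[M]. It does not say which subgroups occur. Later, Del Corso [5] determined which finitely generated abelian groups are abstractly the unit groups of torsion-free rings, and Eick, Hofmann and O'Brien [6] gave a practical algorithm for the centralizer of a given matrix.

For n = 2, reversible matrices of infinite order have exactly three possible groups R(M) ([1]; [3, Theorem 2 and Example 4]). Affine maps of the 2-torus are treated in [4]. The paper [3] analyses some further abstract cases of rank at most two. Its Section 4 suggests an extension to the symmetry groups of arbitrary rank that occur for toral automorphisms. Whether reversibility implies the existence of a reversor of finite order is left open at the end of [2, §2.3].

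To my knowledge, Theorems A, B and C below are new apart from the classification and its consequences for n = 2.

### Symmetry groups

Let M be simple and A = ℚ[M], a product of number fields. Let $\mathcal O_A$ be its maximal order and $E=\mathcal O_A^\times$. For a full lattice L ⊂ A put S(L) = {u ∈ A^× : uL = L}. This is the unit group of the order {x ∈ A : xL ⊂ L}, so it has finite index in E.

Identifying ℚⁿ with A turns ℤⁿ into a lattice L with S(M) = S(L). Conversely, every lattice is preserved by a power of M. So if all positive powers of M are simple, the groups S(L) are exactly the symmetry groups of the integer matrices that are rationally conjugate to a positive power of M.

For ring homomorphisms $\tau,\tau':A\to\overline{\mathbb Q}$, call the homomorphism φ(u) = τ(u)/τ′(u) on E an *eigenvalue ratio*.

**Theorem A.** *Let M be simple and N ≥ 2. Let Γ ⊂ E be a subgroup whose index divides a power of N. Let k be the largest divisor of $|(\mathcal O_A/N\mathcal O_A)^\times|$ that is prime to N, and let B be the ring generated by {γᵏ : γ ∈ Γ}.*

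*There is a lattice L such that S(L) is a subgroup of Γ of index prime to N if and only if every e ∈ E∖Γ satisfies at least one of the following conditions.*

*(i) $e^k\notin B+N^h\mathcal O_A$ for some h ≥ 1.*

*(ii) For some eigenvalue ratio φ, we have φ(e) ∉ φ(Γ), and the torsion subgroup of φ(Γ) has order prime to N.*

Both conditions depend only on the coset eΓ. Section 3 shows that they can fail. For a large class of fields, however, there is no obstruction.

**Corollary.** *Suppose that A ≠ ℚ is a field whose only roots of unity are ±1, and that the set of its subfields other than ℚ has at most two minimal elements. (This holds for every irreducible M of odd prime dimension.) Then every subgroup of finite index in E that contains −1 contains some S(L) with index prime to any prescribed positive integer.*

### Reversing symmetry groups

Call a tuple (a,b,c;α,β,o) *admissible* if a, b, c are integers with b ≥ 1 and 0 ≤ c ≤ min(a,b), if α, β ∈ {0,1} and o ∈ {2,4,∞}, and if

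$$\alpha+[o=\infty]\le a-c,\qquad \beta\le b-c,\qquad(\beta,o)\ne(1,4).$$

Here [o = ∞] is 1 if o = ∞ and 0 otherwise.

For such a tuple, take the direct product of a group ⟨z⟩ of order 2 and the free abelian group on

$$x_1,\dots,x_{a-c},\quad y_1,\dots,y_{b-c},\quad p_1,q_1,\dots,p_c,q_c .$$

Define an involution σ of this group by fixing z and setting

$$x_1\mapsto z^\alpha x_1,\quad y_1\mapsto z^\beta y_1^{-1},\qquad x_i\mapsto x_i,\quad y_i\mapsto y_i^{-1}\ \ (i>1),\qquad p_i\leftrightarrow q_i .$$

Let 𝔊(a,b,c;α,β,o) be the extension of index 2 obtained by adjoining an element g that acts as σ and satisfies

$$g^2=1\ \ (o=2),\qquad g^2=z\ \ (o=4),\qquad g^2=x_{a-c}\ \ (o=\infty).$$

An irreducible reversible M of infinite order has *type* (r,s,t) if it has 2r real eigenvalues, 2s eigenvalues on the unit circle and 4t other eigenvalues.

**Theorem B.**

1. *Let M be irreducible, reversible and of infinite order, with type (r,s,t). Assume that the torsion subgroup of S(M) is {±1}, which is automatic if r > 0. Then R(M) ≅ 𝔊(a,b,c;α,β,o) for a unique admissible tuple, and*

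$$a=r+s+t-1,\qquad b=r+t,\qquad s>0\ \Rightarrow\ (\beta=0\text{ and }o\neq4).\tag{1}$$

2. *Conversely, let r, s, t ≥ 0 with r+t ≥ 1. Every admissible tuple satisfying (1) arises from such a matrix of type (r,s,t).*

Counting tuples gives the following number of groups for each type, where b = r+t.

| s = 0, b = 1 | s = 0, b ≥ 2 | s = 1 | s = 2 | s ≥ 3 |
|---|---|---|---|---|
| 3 | 10b−9 | 4b | 4b+3 | 4b+4 |

Indeed, for fixed c and a−c = 0, 1, ≥ 2 there are respectively 3, 8, 10 tuples if s = 0, and 1, 3, 4 tuples if s > 0. In a fixed dimension, (a,b) determines the type. Summing over types gives the numbers in the abstract.

**Theorem C.** *Every reversible element of GL(n,ℤ) has a reversor of finite order if and only if n ≤ 3. For every even n ≥ 4 there are irreducible hyperbolic counterexamples. One is*

$$M_0=\begin{pmatrix}3&28&4&-18\\28&31&-18&-14\\22&-4&-21&8\\-4&18&8&-13\end{pmatrix}.$$

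By considering the action on first homology, it follows that no homeomorphism of finite order of the 4-torus reverses M₀.

**Scope.** Theorem A controls E/S(M) at any finite set of primes, not at all primes simultaneously. Theorem B does not treat reducible matrices. For irreducible matrices with additional torsion, it yields a classification modulo that torsion (see the end of Section 7).

## 2. A lemma on reductions

We use the following case of a theorem of Perucca [7, Proposition 4.2 of the arXiv version].

**(P)** *Let α₁,…,α_d be multiplicatively independent elements of a number field Ω, and let N, m₁,…,m_d be positive integers. For a set of primes 𝔓 of Ω of positive Dirichlet density, the order of αᵢ modulo 𝔓 has the same ℓ-adic valuation as mᵢ, for all i and all primes ℓ | N.*

**Lemma 1.** *Let Δ₀ ⊂ Ω^× be finitely generated, with torsion subgroup of order prime to N. Let δ ∈ Ω^×∖Δ₀ satisfy $\delta^{N^h}\in\Delta_0$ for some h. Then there are infinitely many primes 𝔓 of degree one modulo which every element of Δ₀ has order prime to N, but δ does not.*

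*Proof.* Replacing δ by a power, assume that its order modulo Δ₀ is a prime ℓ | N. Raising δ and Δ₀ to a power prime to N, assume also that Δ₀ is torsion-free. It has index ℓ in Δ = ⟨Δ₀,δ⟩.

If Δ has torsion, then Δ = μ_ℓ × Δ₀. Apply (P) to a basis of Δ₀ with all mᵢ = 1, and discard the primes dividing N.

Otherwise Δ has a basis α₁,…,α_d such that $\Delta_0=\langle\alpha_1^\ell,\alpha_2,\dots,\alpha_d\rangle$. Apply (P) with (mᵢ) = (ℓ,1,…,1).

In both cases the elements of Δ₀ have order prime to N modulo 𝔓, and those of Δ∖Δ₀ have order divisible by ℓ. A set of positive density contains infinitely many primes of degree one. ∎

## 3. Proof of Theorem A

For a subgroup U of finite index in E, put

$$U^\sharp=\{u\in E: u^j\in U\text{ for some }j\ge1\text{ prime to }N\}.$$

This operation commutes with finite intersections. Moreover, U is a subgroup of Γ of index prime to N exactly when U^♯ = Γ. The groups S(L) are the unit groups of the orders of A. So we must decide whether $(\mathcal O^\times)^\sharp=\Gamma$ for some order 𝒪. Recall that $\mathcal O^\times=\mathcal O\cap E$.

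We use two kinds of orders. First, suppose that $\mathcal O\supset N^h\mathcal O_A$. For u ∈ E, the order of uᵏ modulo Nʰ divides a power of N. Thus uᵏ is congruent to a power of $u^{kj}$ whenever j is prime to N. Hence

$$u\in(\mathcal O^\times)^\sharp\iff u^k\in\mathcal O.\tag{2}$$

Second, let Ω be a Galois number field containing all images of A. For homomorphisms τ, τ′ with ratio φ, and a prime 𝔓 of Ω, consider the order

$$H=H(\tau,\tau',\mathfrak P)=\{x\in\mathcal O_A:\tau x\equiv\tau'x \bmod\mathfrak P\}.$$

For u ∈ E we have

$$u\in(H^\times)^\sharp\iff\varphi(u)\text{ has order prime to }N\text{ modulo }\mathfrak P.\tag{3}$$

**Sufficiency.** If e satisfies (i), take $\mathcal O_e=B+N^h\mathcal O_A$. If e satisfies (ii), apply Lemma 1 to φ(Γ) and φ(e), and take $\mathcal O_e=H(\tau,\tau',\mathfrak P)$. By (2) or (3), the group $(\mathcal O_e^\times)^\sharp$ contains Γ but not e. Intersect these orders over representatives e of the nontrivial cosets of Γ. If Γ = E, take $\mathcal O_A$.

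**Necessity.** Suppose that $(\mathcal O^\times)^\sharp=\Gamma$, and let e ∈ E∖Γ. Write $[\mathcal O_A:\mathcal O]=f_1f_2$, with f₁ | Nʰ and f₂ prime to N. Then 𝒪 = 𝒪₁ ∩ 𝒪₂, where

$$\mathcal O_1=\mathcal O+N^h\mathcal O_A,\qquad\mathcal O_2=\mathcal O+f_2\mathcal O_A .$$

So e lies outside $(\mathcal O_1^\times)^\sharp$ or outside $(\mathcal O_2^\times)^\sharp$.

In the first case, (2) gives eᵏ ∉ 𝒪₁ and $B+N^h\mathcal O_A\subset\mathcal O_1$. Thus (i) holds.

In the second case, let J be the radical of $f_2\mathcal O_A$ in $\mathcal O_A$, and put 𝒪₃ = 𝒪 + J. The image of 1+J in $(\mathcal O_A/f_2\mathcal O_A)^\times$ has order $j=[J:f_2\mathcal O_A]$, which is prime to N. If u = w+x is a unit with w ∈ 𝒪 and x ∈ J, then w = u(1−x/u), so uʲ ≡ wʲ modulo f₂. Therefore $(\mathcal O_3^\times)^\sharp=(\mathcal O_2^\times)^\sharp$.

We claim that 𝒪₃ is a finite intersection of orders H(τ,τ′,𝔓) with 𝔓 | f₂. For each p | f₂, the p-part of 𝒪₃/J is a unital subalgebra of the p-part of $\mathcal O_A/J$, which is a product of finite fields. After extending scalars, it becomes a unital subalgebra of some $\overline{\mathbb F}_p^{\,d}$. Every such subalgebra is defined by equalities between coordinates. So 𝒪₃ is defined by equalities between homomorphisms $\mathcal O_A\to\overline{\mathbb F}_p$.

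Each of these homomorphisms is the reduction of some τ modulo a fixed prime 𝔓 above p. This holds because Gal(Ω/ℚ) is transitive on the primes above p, and the decomposition group surjects onto the residual Galois group. The claim follows.

Consequently there is an H = H(τ,τ′,𝔓), with 𝔓 ∤ N, such that $(H^\times)^\sharp$ contains Γ but not e. By (3), φ(e) ∉ φ(Γ). A root of unity of prime order ℓ | N still has order ℓ modulo 𝔓, so it cannot belong to φ(Γ). Thus (ii) holds. ∎

**Proof of the Corollary.** A group is not the union of two proper subgroups. Hence some element of Gal(Ω/ℚ) acts nontrivially on each minimal subfield of A. This gives two embeddings that agree only on ℚ. Their ratio φ has kernel {±1}, and φ(E) ≅ E/{±1} is torsion-free. So (ii) holds for every e ∉ Γ. Take N ≥ 2 divisible by [E:Γ] and by the prescribed integer. ∎

**An obstructed example.** Let A be a real biquadratic field, and let ε₁, ε₂, ε₃ be the fundamental units of its quadratic subfields. The product of the three relative norms of a unit u is ±u², so E² ⊂ ⟨−1,ε₁,ε₂,ε₃⟩. For an odd prime N = ℓ there is therefore a homomorphism E → ℤ/ℓʲ sending each εᵢ to 1. Let Γ be its kernel.

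Every eigenvalue ratio φ kills some εᵢ. Hence φ(Γ) = φ(E), and (ii) never holds. The ring B contains the order ℤ[(ε₁/ε₂)ᵏ], which is independent of j. For $e=\varepsilon_1^{\ell^{j-1}}\notin\Gamma$, the element eᵏ tends ℓ-adically to 1 as j grows. So (i) also fails for large j.

## 4. The groups 𝔊, and the proof of Theorem B(1)

Let R be a group with a subgroup S ≅ C₂ × ℤᵈ of index 2. Let z be the element of order 2 in S, and let σ be the automorphism of S induced by any element of R∖S. Put Λ = S/⟨z⟩, and let Λ^± be the sublattices on which σ acts as ±1. Define the following invariants:

- a = rank Λ⁺, b = rank Λ⁻, and 2ᶜ = [Λ : Λ⁺ ⊕ Λ⁻];
- α = 1 if σ(u) = zu for some u ∈ S, and α = 0 otherwise;
- β = 1 if uσ(u) = z for some u ∈ S, and β = 0 otherwise;
- o is the least order of an element of R∖S.

**Lemma 2.** *Assume b ≥ 1.*

1. *The tuple of invariants is admissible, and R ≅ 𝔊(a,b,c;α,β,o).*
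2. *Distinct admissible tuples give non-isomorphic groups.*
3. *Every subgroup of odd index in R is isomorphic to R.*

*Proof.* (1) A lattice with an involution is a direct sum of copies of the trivial, sign and regular modules [8]. Their multiplicities in Λ are a−c, b−c and c. Lift a corresponding basis to elements xᵢ, yᵢ, pᵢ and qᵢ = σ(pᵢ) of S.

The map x ↦ σ(x)/x is a homomorphism from the group generated by the xᵢ to ⟨z⟩. After a change of basis, it kills xᵢ for i > 1. The lattice Λ⁺ is generated by the images of the xᵢ and of the fixed elements pᵢqᵢ. So this homomorphism is nontrivial exactly when α = 1. The same argument applies to y ↦ yσ(y) and β, using the elements pᵢ/qᵢ. Thus σ has the form given in Section 1.

Choose g ∈ R∖S. Its square is fixed by σ, and (ug)² = uσ(u)g² for u ∈ S. Omitting generators that do not exist, we have

$$S^\sigma=\langle z,\ x_1^{1+\alpha},\ x_i\ (i>1),\ p_iq_i\rangle,$$
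$$\{u\sigma(u):u\in S\}=\langle z^\beta,\ z^\alpha x_1^2,\ x_i^2\ (i>1),\ p_iq_i\rangle .$$

We may therefore arrange that $g^2=z^\epsilon\prod_{i\in I}x_i$, with ε ∈ {0,1} and I ⊂ {α+1,…,a−c}.

If I is nonempty, no element uσ(u)g² is torsion. So o = ∞ and α+1 ≤ a−c. Replace one xᵢ with i ∈ I by g², and renumber it as $x_{a-c}$.

If I is empty, then g² ∈ {1,z}. The value z can be changed to 1 exactly when β = 1. This gives the cases o = 2 and o = 4, with β = 0 in the latter.

(2) The same calculation shows that 𝔊(a,b,c;α,β,o) has the indicated invariants. Since b ≥ 1, the subgroup S consists precisely of the elements of R with finite conjugacy class. So the invariants depend only on the abstract group R.

(3) Let R′ have odd index j. It contains the central involution z and some g ∉ S. The subgroup S′ = S ∩ R′ has index j in S. The numbers a, b, c depend only on $\Lambda\otimes\mathbb Z_{(2)}$, so they are unchanged. If u witnesses α = 1 or β = 1, then so does uʲ ∈ S′. Finally, if (ug)² ∈ {1,z}, then uʲgʲ ∈ R′∖S′ has square

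$$(u\sigma(u)g^2)^j=(ug)^2.$$

So o is unchanged as well, and (1) applies. ∎

Let K be a number field with an automorphism σ of order 2 and fixed field F. We say that (K,σ) has *type* (r,s,t) if K has 2r real embeddings, 2s embeddings τ with $\tau\sigma=\bar\tau$, and 4t other embeddings. Then F has r+s real places and t complex places.

The group K^× ⋊ ⟨σ⟩ acts on K by the maps x ↦ γx and x ↦ γσ(x). Write R(L) for the stabilizer of a lattice L.

Suppose that K = ℚ(λ), σ(λ) = λ⁻¹ and λL = L, and let M be the matrix of λ on L. If G is a reversor of M, then Gσ commutes with λ, so G = γσ for some γ ∈ K^×. Hence

$$R(M)=R(L).\tag{4}$$

The eigenvalue τ(λ) is real exactly when τ is real, and has modulus 1 exactly when $\tau\sigma=\bar\tau$. So M and (K,σ) have the same type.

**Proof of Theorem B(1).** Conjugation by a reversor defines an involution σ of K = ℚ[M], so we are in the situation of (4). Since S(M) has finite index in E, Dirichlet's unit theorem for F and K gives

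$$a=r+s+t-1,\qquad a+b=2r+s+2t-1.$$

We have b ≥ 1 because M has infinite order. So Lemma 2 applies, with z = −1.

If s > 0, choose τ with $\tau\sigma=\bar\tau$. Then τ(γσ(γ)) = |τ(γ)|² > 0 for every γ ∈ K^×. Hence γσ(γ) = (γσ)² is never −1. This gives β = 0 and o ≠ 4. ∎

## 5. Lattices with a prescribed stabilizer

Keep K, σ and $E=\mathcal O_K^\times$ as above. From now on, ♯ refers to N = 2.

**Proposition 3.** *Let Γ ⊂ E ⋊ ⟨σ⟩ be a subgroup not contained in E, such that Γ₀ = Γ ∩ E has 2-power index in E. Let τ, τ′ be embeddings with τ′ ∉ {τ,τσ}, and let φ be their ratio. Assume that ker φ ⊂ Γ₀ and that φ(Γ₀) is torsion-free. Then there is a lattice L such that R(L) is a subgroup of odd index in Γ.*

*Proof.* If Γ₀ = E, take $L=\mathcal O_K$. Otherwise let e run over representatives of the nontrivial cosets of Γ₀ in E. Since ker φ ⊂ Γ₀, we have φ(e) ∉ φ(Γ₀).

Apply Lemma 1 in the Galois closure Ω of K to obtain primes $\mathfrak P_e$ of degree one. Choose them above distinct unramified rational primes $p_e$, which then split completely. Put

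$$H_e=H(\tau,\tau',\mathfrak P_e),\qquad U=\bigcap_eH_e^\times .$$

By (3), U is a subgroup of odd index in Γ₀.

Choose g = γσ ∈ Γ∖Γ₀. After replacing g by an odd power, we have g² ∈ U. Then $g^2H_e=H_e$, so g preserves the lattice

$$L=\bigcap_e\,(H_e\cap gH_e).$$

Reduction of the embeddings of K modulo $\mathfrak P_e$ identifies $\mathcal O_K/p_e\mathcal O_K$ with $\mathbb F_{p_e}^{\,n}$. By the Chinese remainder theorem, the image of L is the subspace

$$W_e=\{x:\ x_\tau=x_{\tau'},\quad x_{\tau\sigma}/\gamma_{\tau\sigma}=x_{\tau'\sigma}/\gamma_{\tau'\sigma}\}.$$

The four indices are distinct, so no coordinate vanishes identically on $W_e$. At all other rational primes, L agrees locally with $\mathcal O_K$. Hence $\mathcal O_KL=\mathcal O_K$, which forces R(L) ⊂ E ⋊ ⟨σ⟩.

A unit u preserves $W_e$ exactly when $u_\tau=u_{\tau'}$ and $u_{\tau\sigma}=u_{\tau'\sigma}$. Therefore S(L) = U ∩ σ(U). This group has odd index in Γ₀, because Γ₀ is σ-stable. Thus R(L) = ⟨S(L),g⟩ has odd index in Γ. ∎

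## 6. Suitable number fields of every type

**Proposition 4.** *Let r+t ≥ 1 and m = r+s+2t ≥ 2. There is a pair (K,σ) of type (r,s,t) with the following properties.*

*(a) The only subfields of K are ℚ, F and K, and the only roots of unity in K are ±1.*

*(b) If s = 0, there is a unit v with vσ(v) = −1.*

*(c) If m ≥ 3 or s > 0, there is a unit u with σ(u) = −u.*

For m ≥ 3, we first obtain (a) from a congruence condition.

**Lemma 5.** *Let m ≥ 3 and κ = ±1. There are integers d and q ≥ 1 with the following property. If f ∈ ℤ[Y] is monic of degree m and*

$$f\equiv Y^m-d^2Y^{m-1}+\kappa\pmod q,\tag{5}$$

*then f(X²) is irreducible, and K = ℚ[X]/(f(X²)), with σ(X) = −X, satisfies (a).*

*Proof.* We regard the Galois group of an even polynomial as a group of signed permutations of its roots ±u₁,…,±u_m. Call such a group *large* if it maps onto the symmetric group $S_m$ and contains a *double sign change*, that is, an element negating exactly two of the uᵢ and fixing the others.

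*Step 1: a large group gives the conclusion.* By conjugation, a large group contains all double sign changes, so it is transitive. Since m ≥ 3, the signs at any two indices can be adjusted independently by using a third index. Hence the stabilizer of u₁ has orbits of sizes 1, 1 and 2m−2.

A block containing u₁ is a union of these orbits, and its size divides 2m. So it is {u₁}, {±u₁} or the whole set. The subfields are therefore ℚ, F and K. Since F is not Galois over ℚ, the field K has no nontrivial cyclotomic subfield.

*Step 2: a large monodromy group.* Put $f_d=Y^m-d^2Y^{m-1}+\kappa$. The equation $f_d(X^2)=0$ says that

$$d^2=\psi(X^2),\qquad\text{where }\psi(Y)=Y+\kappa Y^{1-m}.$$

The map ψ sends 0 and ∞ to ∞. Its other critical points are the m solutions of Yᵐ = κ(m−1). They are simple, and their critical values mY/(m−1) are distinct and nonzero.

The monodromy group of X ↦ ψ(X²) is transitive and is generated by loops around these m values. Each loop acts as

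$$(u_i\ \ u_j)(-u_i\ \ {-u_j})\qquad\text{or}\qquad(u_i\ \ {-u_j})(-u_i\ \ u_j).$$

The corresponding edges {i,j} form a connected graph. Choose generators forming a spanning tree, and change the signs of the labels so that these generators are all of the first kind. They generate the unsigned group $S_m$. By transitivity, some other generator is of the second kind. Its product with an unsigned transposition is a double sign change. So the monodromy group is large.

Regard d as an indeterminate. The splitting field over ℂ(d²) is unramified at d² = 0, whereas ℂ(d) is ramified there. Hence the Galois group over ℂ(d) is the same group, and the Galois group over ℚ(d) is large too.

*Step 3: specialization.* By Hilbert's irreducibility theorem, there is an integer d for which $f_d(X^2)$ is separable and has a large Galois group. By Chebotarev's theorem, there are four primes not dividing its discriminant with the following Frobenius elements. The first three induce an m-cycle, an (m−1)-cycle and a transposition on the roots of $f_d$. The fourth is a double sign change. Let q be the product of these primes.

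If (5) holds, then f(Y) and f(X²) have the same factorizations at these primes as $f_d(Y)$ and $f_d(X^2)$. By Dedekind's theorem, the Galois group of f(X²) contains elements of the same four kinds. The images of the first three generate $S_m$, so this group is large. ∎

**Proof of Proposition 4 for m ≥ 3.** We construct f satisfying (5) and f(0) = κ, with r positive roots, s negative roots and 2t non-real roots. The field of Lemma 5 then has type (r,s,t), and the class u of X is a unit with σ(u) = −u. Below, ξ is a sufficiently large positive multiple of q.

*Case s > 0.* Put κ = (−1)^{m+s}. Choose a monic Q ∈ ℤ[Y] of degree m with simple roots, consisting of 0, r positive roots, s−1 negative roots and 2t non-real roots. Set

$$f(Y)=\xi^mQ(Y/\xi)-d^2Y^{m-1}+\kappa .$$

This satisfies (5), and $\xi^{-m}f(\xi Y)\to Q(Y)$ as ξ → ∞. So f has r positive roots, s−1 negative roots, 2t non-real roots and one further real root. The product of all roots is (−1)ˢ, so the further root is negative.

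*Case s = 0.* Put κ = (−1)ᵐ. For a monic V₀ ∈ ℤ[X] of degree m with V₀(0) = 0, define

$$V(X)=\xi^mV_0(X/\xi)-dX^{m-1},\qquad f(X^2)=(-1)^m\bigl(V(X)V(-X)+1\bigr).$$

Then f(0) = κ. Since $V\equiv X^m-dX^{m-1}$ modulo q, congruence (5) holds. The algebraic integer v = V(u) satisfies vσ(v) = −1, which gives (b). It remains to choose V₀.

If r > 0, let 0 be a simple root of V₀, and let its other roots have distinct squares, of which r−1 are positive and 2t are non-real. Then

$$\xi^{-2m}f(\xi^2Y)\longrightarrow\prod_{V_0(w)=0}(Y-w^2).$$

So f has r−1 positive roots, 2t non-real roots and one further real root. The product of all roots is 1, so the further root is positive.

If r = 0, then m = 2t ≥ 4. Take V₀ = X²W₀, where all roots of W₀ have non-real squares. For large ξ we have V = X²W, where W has the same property. Then

$$f(Y)=Y^2\prod_{W(w)=0}(Y-w^2)+1$$

is positive on ℝ, as required.

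**Proof of Proposition 4 for m = 2.** Put ω = (1+√5)/2, and take K = F(√δ) as in the table.

| type | F | δ | norm of δ |
|---|---|---|---|
| (1,1,0) | ℚ(√5) | ω | −1 |
| (2,0,0) | ℚ(√5) | θ²+4, with θ = ω | 29 |
| (0,0,1) | ℚ(√−2) | θ²+4, with θ = 1+√−2 | 17 |

None of the norms is a rational square, so δ ∉ ℚ^×(F^×)². Thus K is quartic and F is its only quadratic subfield. The first two fields have real embeddings. A root of unity other than ±1 in the third would force it to contain ℚ(i), ℚ(√−3) or ℚ(√5). This proves (a).

Take u = √ω in the first row. In the other rows take v = (θ+√δ)/2, which is a root of X²−θX−1. ∎

## 7. Proof of Theorem B(2)

In dimension 2 there are three admissible tuples satisfying (1), and all three groups occur by [3, Example 4]. So assume m = r+s+2t ≥ 2, and fix an admissible tuple satisfying (1).

**The general case.** Exclude for now the case of type (2,0,0) with α = 1. Take (K,σ) from Proposition 4. If α = 1, the unit u is available, because type (0,0,1) has a = 0 and hence α = 0. If β = 1 or o = 4, then s = 0 by (1), so v is available. Both units have infinite order, since they differ from ±1.

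Choose independent units ε₁,…,ε_a of F, and independent units ν₁,…,ν_b of K with νᵢσ(νᵢ) = 1. Take ε₁ = u² if α = 1, and ν₁ = v² if β = 1. Together these a+b units are independent and generate a subgroup of finite index in E.

Define a map 𝔊(a,b,c;α,β,o) → E ⋊ ⟨σ⟩ by

$$z\mapsto-1,\qquad x_i\mapsto\varepsilon_i,\qquad y_i\mapsto\nu_i,\qquad g\mapsto\sigma,$$
$$p_i\mapsto\varepsilon_{a-c+i}\,\nu_{b-c+i},\qquad q_i\mapsto\varepsilon_{a-c+i}/\nu_{b-c+i},$$

with the following modifications:

- if α = 1, send x₁ to u;
- if β = 1, send y₁ to v;
- if o = 4, send g to vσ;
- if o = ∞, send $x_{a-c}$ to $\varepsilon_{a-c}^2$ and g to $\varepsilon_{a-c}\sigma$.

Admissibility ensures that these modifications do not conflict. The defining relations hold, and independence shows that the homomorphism is injective. Its image Γ′ has finite index.

Put Γ₀ = (Γ′ ∩ E)^♯ and Γ = Γ₀Γ′. Then Γ ∩ E = Γ₀ has 2-power index in E, and Γ′ has odd index in Γ. By Lemma 2(3), Γ ≅ Γ′.

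Choose embeddings τ, τ′ that differ on F. Then τ′ ∉ {τ,τσ}, and by (a) the two embeddings agree only on ℚ. Their ratio has kernel {±1} and torsion-free image. Proposition 3 and Lemma 2(3) now give a lattice L with

$$R(L)\cong\Gamma\cong\mathfrak G(a,b,c;\alpha,\beta,o).$$

Some positive power λ of ν₁ preserves L. It does not lie in F, so it generates K. By (4), the matrix of λ on L has the required type and reversing symmetry group.

**Type (2,0,0) with α = 1.** Here a = 1, b = 2 and c = 0, and (β,o) is (1,2), (0,2) or (0,4). Take K = ℚ(√2,√3), with σ negating √2 and fixing √3. Put

$$u=\frac{\sqrt2+\sqrt6}{2},\qquad v=1+\sqrt2,\qquad w=\sqrt2+\sqrt3 .$$

The fundamental units of the quadratic subfields are v, u² and w². As in Section 3, the square of any unit has the form $\pm v^iu^{2j}w^{2l}$. Total positivity forces the sign to be + and i to be even. So E = ⟨−1,u,v,w⟩.

We have σ(u) = −u, σ(v) = −v⁻¹ and σ(w) = w⁻¹. Hence $L=\mathcal O_K$ realizes (β,o) = (1,2).

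Next put Γ₀ = ⟨−1,u,v²,w²⟩. The groups ⟨Γ₀,σ⟩ and ⟨Γ₀,vσ⟩ have α = 1, with (β,o) = (0,2) and (0,4) respectively. Let τ be the identity, and let τ′ negate both √2 and √3. Then

$$\varphi(u)=u^2,\qquad\varphi(v)=-v^2,\qquad\varphi(w)=-1 .$$

So ker φ = ⟨−1,w²⟩ ⊂ Γ₀, and φ(Γ₀) = ⟨u²,v⁴⟩ is torsion-free. Proposition 3 and Lemma 2(3) realize both groups as stabilizers of lattices.

In all three cases, take for λ a positive power of v²w² that preserves L. It lies in no quadratic subfield and satisfies σ(λ) = λ⁻¹. So (4) applies. ∎

**Additional torsion.** Let M be any irreducible reversible matrix of infinite order, and let T be the torsion subgroup of S(M). Apply Lemma 2 to C₂ × R(M)/T. This gives

$$R(M)/T\cong\mathfrak G(a,b,c;0,0,o)/\langle z\rangle,\qquad o\in\{2,\infty\},$$

with a and b as in (1). By Theorem B(2), all these groups occur. Thus the groups R(M)/T are classified with no hypothesis on T.

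## 8. Proof of Theorem C

We use the fact that G ∈ GL(n,ℤ) is a reversor of M exactly when (GM)² = G².

### Dimensions n ≥ 4

For n = 2m ≥ 4, Theorem B with type (m,0,0), c = α = β = 0 and o = ∞ gives irreducible hyperbolic counterexamples.

The matrix M₀ can be checked directly. Identify ℤ⁴ with ℤ[ω]², using the basis 1, ω in each factor. Then M₀ is the first of the matrices

$$M_0=\begin{pmatrix}3+28\omega&4-18\omega\\22-4\omega&-21+8\omega\end{pmatrix},\qquad G=\begin{pmatrix}0&\omega\\1&0\end{pmatrix}.$$

Over ℤ[ω], the matrix M₀ has determinant 1 and trace 18√5. Both G and GM₀ have trace 0 and determinant −ω. So (GM₀)² = ω = G², and G is a reversor. Its determinant over ℤ is the norm of −ω, which is −1.

The eigenvalues of M₀ are ±9√5 ± 2√101. The eigenvalue λ = 9√5+2√101 has degree 4, and λ² = 809+36√505 is a positive unit of norm 1 in ℚ(√505). If the fundamental unit of ℚ(√505) had norm −1, then λ² would be an even power of it. This is impossible, since λ has degree 4.

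So all units of ℚ(√505) have norm 1. By transitivity of norms, so do all units of ℚ(λ). Hence all symmetries of M₀ have determinant 1, and all reversors have determinant −1.

A reversor H of finite order would satisfy H² = ±1, since ℚ(λ) is real. It exchanges the four eigenlines in two pairs. On each of the two resulting planes it has trace 0, and hence the same determinant ∓1. Thus det H = 1, a contradiction.

For n > 4, the matrix $M_0\oplus 1_{n-4}$ is reversible. Every reversor preserves the summand ℤ⁴ and restricts to a reversor of M₀. It therefore has infinite order.

### Dimensions n ≤ 3

Let G be a reversor of M. If M² = 1, the identity is a reversor. So assume M² ≠ 1.

Suppose that M has an eigenvalue λ ≠ ±1. The eigenlines of λ and λ⁻¹ span a plane defined over ℚ, and any remaining eigenvalue is ±1. On this plane G has trace 0 and determinant ±1. On the remaining eigenline it acts as ±1. Hence G⁴ = 1.

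Otherwise all eigenvalues are ±1 and M is not diagonalizable. Replacing M by −M if necessary, assume that it has a nontrivial Jordan block with eigenvalue 1. There are three cases.

*Case 1: −1 is also an eigenvalue.* Then G preserves both generalized eigenspaces. On the two-dimensional one, it anticommutes with the nonzero nilpotent M−1. So it is triangular there, with diagonal ±(1,−1). Thus G² = 1.

*Case 2: M is unipotent and M−1 has rank one.* In a suitable basis of ℤⁿ, the only nonzero entry of M−1 is in position (1,2). Negating the second basis vector is then a reversor of order 2.

*Case 3: M is a single Jordan block of size 3.* Choose a basis of ℤ³ adapted to the flag of kernels of the powers of M−1. Every reversor preserves this flag. Up to the sign of G, we have

$$M=\begin{pmatrix}1&p&q\\0&1&r\\0&0&1\end{pmatrix},\quad pr\neq0,\qquad G=\begin{pmatrix}1&x&z\\0&-1&y\\0&0&1\end{pmatrix}.$$

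The matrix G² differs from the identity only by the entry 2z+xy in position (1,3). The equation (GM)² = G² reduces to

$$rx+py=pr-2q,$$

with no condition on z. If x and y are both odd, add (p,−r)/gcd(p,r) to (x,y). This preserves the equation and makes xy even. Now z = −xy/2 gives a reversor of order 2. ∎

## References

1. M. Baake and J. A. G. Roberts, *Reversing symmetry group of Gl(2,ℤ) and PGl(2,ℤ) matrices with connections to cat maps and trace maps*, J. Phys. A 30 (1997), 1549–1573.
2. M. Baake and J. A. G. Roberts, *Symmetries and reversing symmetries of toral automorphisms*, Nonlinearity 14 (2001), R1–R24; arXiv:math/0006092.
3. M. Baake and J. A. G. Roberts, *The structure of reversing symmetry groups*, Bull. Austral. Math. Soc. 73 (2006), 445–459; arXiv:math/0605296.
4. K. Banerjee, A. Bhattacharyya, K. Gongopadhyay and S. Mondal, *Reversibility and symmetry of affine toral automorphisms*, arXiv:2601.15827.
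5. I. Del Corso, *Finitely generated abelian groups of units*, arXiv:1905.01862.
6. B. Eick, T. Hofmann and E. A. O'Brien, *The conjugacy problem in GL(n,ℤ)*, J. London Math. Soc. 100 (2019), 731–756.
7. A. Perucca, *Prescribing valuations of the order of a point in the reductions of abelian varieties and tori*, J. Number Theory 129 (2009), 469–476; arXiv:0712.2812.
8. I. Reiner, *Integral representations of cyclic groups of prime order*, Proc. Amer. Math. Soc. 8 (1957), 142–146.
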